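\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\Fol}[2]{\textsf{Fol}_{#1}(\mathbb P^{#2})}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ini}{in}
\numberwithin{equation}{section}

\title[Pull-backs from a product of lines]{Pull-backs of foliations from a product of two projective lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    We give a short proof, entirely over the complex numbers, of a theorem of Mendson and Pereira: pull-backs of foliations on $\PP^1\times\PP^1$ by a pair of pencils of hyperplanes fill irreducible components of the space of codimension one foliations on $\PP^n$.
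\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many irreducible components of the space of codimension one holomorphic foliations on $\PP^n$ consist of pull-backs under rational maps. For maps to projective or weighted projective spaces there are several stability theorems, see \cite{CLE,CP,GMQV,Perrella}. For maps to $\PP^1\times\PP^1$ given by two pencils of hyperplanes, Mendson and Pereira proved in \cite[Theorem 11.9]{MP} that the pull-backs of foliations with normal bundle $\mathcal O(a,b)$ fill an irreducible component whenever $n\ge 3$, $a\ge 2$ and $b\ge 3$. The case $(a,b)=(2,3)$ goes back to da Costa, Lizarbe and Pereira \cite{CLP}. Already in that case the component is generically non-reduced, so it cannot be detected by computing Zariski tangent spaces.

The proof in \cite{MP} goes through reduction modulo primes. It uses the theory of the kernel and of the degeneracy divisor of the $p$-curvature built in that paper, Mendson's theorem on the reducedness of this divisor \cite{Mendson}, a lifting to characteristic zero, and the classification of foliations of degree one. Its authors remark that they know of no argument in arbitrary degree which avoids positive characteristic.

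Here we give such an argument for the full statement, see Theorem \ref{T:main}. By rescaling one of the two pencils, we reduce the problem to ``one-sided'' deformations, whose extra terms all vanish to higher order along the base of one pencil. Rigidity under these deformations is a Zariski open condition, so a single example suffices. We take a closed rational $1$-form whose zeros and poles are lines of pairwise distinct multiplicities. It extends to every one-sided deformation, its zeros and poles extend to planes, and a residue forces these planes back to their original position. Beyond basic facts of analytic and algebraic geometry, we use only Levi's extension theorem and Bertini's theorem.

Several ingredients are borrowed. Extending a closed form from a transverse hypersurface, first along the leaves and then by Levi's theorem, is a technique of Cerveau and Mattei \cite{CM}. Treating separately the attracting, repelling and fixed parts of a $\C^*$-action is the idea of Bia{\l}ynicki-Birula \cite{BB}; Jelisiejew \cite{Jel} used such decompositions to find components of Hilbert schemes. We handle the fixed part with polynomial integrating factors, as in \cite[Lemmas 3.6 and 3.8]{CLP}. What we add is the reduction to one-sided deformations and the example of Section \ref{S:example}.

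\section{Foliations on projective spaces}\label{S:setup}

This section fixes the notation and introduces the grading used in the proof. The base field is $\C$, and $a,b\ge 2$ are integers.

\subsection{The space of foliations}
A projective $1$-form of degree $e$ on $\C^{n+1}$ is a $1$-form which vanishes on the radial vector field and whose coefficients are homogeneous polynomials of degree $e-1$. It is integrable if $\omega\wedge d\omega=0$. The space $\Fol{d}{n}$ consists of the integrable projective $1$-forms of degree $d+2$ without codimension one zeros, up to scalars. We give it the reduced structure.

\subsection{Pull-backs from $\PP^1\times \PP^1$}\label{SS:pullbacks}
Let $x=(x_0,x_1)$, $y=(y_0,y_1)$ be coordinates on $\C^4$. We grade forms by their bidegree in $(x,y)$, counting $dx_i$ as $x_i$ and $dy_i$ as $y_i$. Put $R_y=y_0\partial_{y_0}+y_1\partial_{y_1}$. A rational form $\eta$ of degree $r$ in $y$ satisfies Euler's formula
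\begin{equation}\label{E:Euler}
    i_{R_y}d\eta+d\,i_{R_y}\eta=r\,\eta .
\end{equation}

Let $V=H^0(\PP^1\times\PP^1,\Omega^1(a,b))$. Its elements are the forms
\[
    A\,(x_0dx_1-x_1dx_0)+B\,(y_0dy_1-y_1dy_0),
\]
where $A$ and $B$ are polynomials of bidegrees $(a-2,b)$ and $(a,b-2)$. Equivalently, they are the projective $1$-forms of bidegree $(a,b)$ which vanish on $R_y$. Foliations $\G$ on $\PP^1\times\PP^1$ with $N_\G=\mathcal O(a,b)$ are defined by the elements of the Zariski open subset $V^\circ\subset V$ where $A$ and $B$ are coprime.

The zero set in $\PP^3$ of an element of $V^\circ$ is a finite union of lines: the two \emph{base lines} $\{x=0\}$ and $\{y=0\}$, and one line over each singular point of $\G$. Hence, if we substitute four independent linear forms on $\C^{n+1}$ for $x_0,x_1,y_0,y_1$, we get a point of $\Fol{a+b-2}{n}$. It is the pull-back of $\G$ under the corresponding map $\PP^n\dashrightarrow\PP^1\times\PP^1$.

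\subsection{Weights and shears}
Let $W$ be the space of projective $1$-forms of degree $a+b$ on $\C^4$, and let $W_k\subset W$ be the subspace of forms of bidegree $(a+k,b-k)$. Then $V\subset W_0$ and
\[
    W=W_-\oplus W_0\oplus W_+,\qquad W_-=\bigoplus_{k<0}W_k,\qquad W_+=\bigoplus_{k>0}W_k .
\]
We let $s\in\C^*$ act on $W_k$ as multiplication by $s^k$, and write $s\star\omega$ for the resulting action on $W$. Up to the factor $s^{-a}$ this is the pull-back by $(x,y)\mapsto(sx,y)$, so it preserves integrability.

For a $2\times2$ matrix $M$, consider the shear $\tau_M(x,y)=(x,y+Mx)$. Let $L_M$ be the Lie derivative along the vector field whose flow is $t\mapsto\tau_{tM}$. It depends linearly on $M$, it maps $W_k$ to $W_{k+1}$, and
\begin{equation}\label{E:shear}
    \tau_M^*\omega=\omega+L_M\omega+\tfrac12L_M^2\omega+\cdots \qquad (\omega \in W).
\end{equation}

\section{A foliation which is rigid on one side}\label{S:example}

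In this section, we construct a form $\alpha\in V^\circ$ (Subsection \ref{SS:example}) and show that every integrable form in $\alpha+W_+$ is obtained from $\alpha$ by a shear (Subsection \ref{SS:rigid}).

\subsection{The example}\label{SS:example}
Put $m_0=x_0$, and $m_j=y_1-jy_0$ for $1\le j\le b$. Define integers $e_0,\dots,e_b$ as follows. For $2\le j\le b$, let $e_j=a+b+j$, with the exception that $e_3=1$ when $b\ge3$. Then let
\[
    e_0=a,\qquad e_1=b-(e_2+\dots+e_b).
\]
These integers are non-zero and pairwise distinct, and $e_1<0$. The rational function
\[
    F_0=\prod_{j=0}^b m_j^{e_j}
\]
has bidegree $(a,b)$. In the affine coordinates $u=x_1/x_0$, $v=y_1/y_0$ of $\PP^1\times\PP^1$, set $g=\prod_{j=1}^b(v-j)$ and $P=\prod_{j=1}^b(v-j)^{e_j}$. Define a closed rational $1$-form $\Omega_0$, and its multiple $\alpha$, by
\begin{equation}\label{E:example}
    \Omega_0=d\left(\frac{u^{a-1}g}{P}\right)+\frac{dv}{P},\qquad \alpha=F_0\,\Omega_0 .
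\end{equation}

\begin{lemma}\label{L:example}
    The form $\alpha$ belongs to $V^\circ$. If $b\ge3$, then no non-zero polynomial $G$ of bidegree $(a,b)$ satisfies $G\,d\alpha=dG\wedge\alpha$.
\end{lemma}
\begin{proof}
    We have $F_0=x_0^ay_0^bP$ and
    \[
        P\,\Omega_0=(a-1)u^{a-2}g\,du+(1+u^{a-1}q)\,dv,\qquad q=g\sum_{j=1}^b\frac{1-e_j}{v-j}.
    \]
    Since $\sum_{j=1}^b(1-e_j)=0$, the polynomial $q$ has degree at most $b-2$. Writing $Q(y)=y_0^{b-2}q(v)$, we see that $\alpha\in V$, with
    \[
        A=(a-1)\,x_1^{a-2}m_1\cdots m_b,\qquad B=x_0^ay_0^{b-2}+x_0x_1^{a-1}Q(y).
    \]
    Because of its first term, $B$ is divisible by none of $x_1,m_1,\dots,m_b$. Thus $\alpha\in V^\circ$.

    Suppose that $b\ge 3$ and that $G$ exists. Then $\alpha/G=(F_0/G)\,\Omega_0$ is closed, so $F_0/G$ is a rational first integral of $\Omega_0$. It is not constant, because $F_0$ is not a polynomial. Hence the leaves are algebraic curves. On a general leaf, (\ref{E:example}) shows that the algebraic function $-u^{a-1}g/P$ of $v$ is a primitive of $dv/P$. This is impossible, since $dv/P$ has a simple pole at $v=3$.
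\end{proof}

\subsection{Extension of the closed form}
We will use Levi's extension theorem \cite{Levi}, \cite[Chapter 1]{Siu} in the following form: if $D$ is a disc and $\mathbb B'\Subset \mathbb B$ are concentric balls in $\C^2$, then every meromorphic function on $(\mathbb B\setminus\overline{\mathbb B'})\times D$ extends meromorphically to $\mathbb B\times D$.

\begin{lemma}\label{L:extension}
    If $\omega\in\alpha+W_+$ is integrable, then $\omega$ has no codimension one zeros, and there are linear forms $h_0=x_0$ and $h_j=m_j(y)+l_j(x)$, $1\le j\le b$, such that $\omega/F$ is closed for $F=\prod_{j=0}^bh_j^{e_j}$.
\end{lemma}
\begin{proof}
    For a non-zero homogeneous polynomial $h$, let $\ini(h)$ be its component of lowest degree in $x$. If $h$ divides $\omega$, then $\ini(h)$ divides $\alpha$, so $h$ is constant. This proves the first claim.

    Let $X$ be the blow-up of $\PP^3$ along the line $\{x=0\}$, and let $E=\PP^1\times\PP^1$ be the exceptional divisor. In the chart $(x_0,x_1,y_0,y_1)=(t,tu,1,v)$ we have $E=\{t=0\}$. The form $\alpha$ becomes $t^a\alpha(1,u,1,v)$, and an element of $W_k$ becomes a combination of $t^{a+k}du$, $t^{a+k}dv$ and $t^{a+k-1}dt$. So $t^{-a}\omega$ is holomorphic and restricts to $\alpha$ on $E$. The other three standard charts along $E$ behave in the same way.

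    Let $Z\subset E$ be the finite set of zeros of $\alpha$, and let $p\in E\setminus Z$. By the above, the foliation defined by $\omega$ on $X$ is regular at $p$ and transverse to $E$. It thus has a local first integral $f$, with $f(p)=0$, whose restriction to $E$ is a submersion. Since $\Omega_0$ is closed, there is a unique meromorphic germ $\psi$ in one variable such that
    \begin{equation}\label{E:local}
        \Omega=\psi(f)\,df
    \end{equation}
    restricts to $\Omega_0$ on $E$. The germ $\Omega$ does not depend on the choice of $f$. These germs therefore define a closed meromorphic $1$-form $\Omega$ on a neighborhood of $E\setminus Z$ in $X$.

    Levi's theorem, applied to small balls in $E$ centered at the points of $Z$, extends $\Omega$ to a neighborhood of $E$. Now $X\setminus E$ is a vector bundle of rank two over $\PP^1$, through the map $(x_0:x_1)$, and $\Omega$ is defined outside a compact subset of it. Levi's theorem, applied to large balls in the fibers, extends $\Omega$ to $X$. As $X$ is projective, $\Omega$ is rational. Hence $\Omega=\omega/F$ for a quotient $F$ of homogeneous polynomials.

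    Let $h$ be an irreducible polynomial which appears in $F$ with exponent $e\ne0$. Then $\Omega$ has order $-e$ along the strict transform of $\{h=0\}$, and this surface cuts on $E$ the non-empty divisor $\{\ini(h)=0\}$. Apply (\ref{E:local}) at a general point of a component $C$ of that divisor. The strict transform must coincide there with $\{f=0\}$. Therefore $C$ has multiplicity one, and $\Omega_0=\alpha/F_0$ has order $-e$ along $C$. In other words, $C=\{m_j=0\}$ for some $j$ with $e_j=e$. The $e_j$ are pairwise distinct, so $\ini(h)=m_j$ up to a scalar, and $h$ is a linear form of the stated shape. Conversely, (\ref{E:local}) shows that exactly one component of the divisor of $\Omega$ passes through a general point of the curve $\{m_j=0\}\subset E$. So each $j$ occurs exactly once.
\end{proof}

\subsection{One-sided rigidity}\label{SS:rigid}
We now use the simple pole of $\Omega_0$ to control the position of the planes $\{h_j=0\}$.

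\begin{prop}\label{P:rigid}
    If $\omega\in\alpha+W_+$ is integrable, then $\omega=\tau_M^*\alpha$ for some matrix $M$.
\end{prop}
\begin{proof}
    Let $F$ and $h_j$ be given by Lemma \ref{L:extension}. We claim that $h_1,\dots,h_b$ span a vector space of dimension two. This is clear for $b=2$, so let $b\ge3$. The closed form $\omega/F$ has a simple pole along $H=\{h_3=0\}\subset\C^4$. Near a general point of $H$ it is therefore the sum of $c\,dh_3/h_3$, with $c\in\C^*$, and a holomorphic form. Thus $\omega=c\,(F/h_3)\,dh_3$ at general points of $H$. Since $\omega$ is polynomial, the restriction of $F/h_3$ to $H$ has no poles.

    The order of this restriction along $H\cap\{h_1=0\}$ is the sum of the $e_j$, $j\ne3$, for which $h_j$ lies in the span $\langle h_1,h_3\rangle$. The form $h_0=x_0$ is not in this span, because $m_1$ and $m_3$ are independent. Hence the order equals
    \[
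        b-1-\sum_{j\in J}e_j,\qquad J=\{\,j\ge1 : h_j\notin\langle h_1,h_3\rangle\,\}.
    \]
    It is non-negative, while $e_j>b$ for every $j\in J$. So $J$ is empty, which proves the claim.

    By the claim, the $h_j$ with $j \ge 1$ satisfy the same linear relations as the $m_j$. Hence there is a matrix $M$ with $h_j=m_j(y+Mx)$ for all $j\ge1$, that is, $F=\tau_M^*F_0$. After replacing $\omega$ by $\tau_{-M}^*\omega$, which still lies in $\alpha+W_+$, we may assume that $F=F_0$. It remains to show that $\omega=\alpha$.

    Let $k>0$, let $\omega_k$ be the component of $\omega$ in $W_k$, and put $G=i_{R_y}\omega_k$. As $F_0$ is bihomogeneous, $\omega_k/F_0$ is closed. It has degree $-k$ in $y$, so (\ref{E:Euler}) gives $-k\,\omega_k/F_0=d(G/F_0)$, or equivalently
    \[
        k\,\omega_k+dG=G\sum_{j=0}^be_j\frac{dm_j}{m_j}.
    \]
    The left-hand side is polynomial, so $m_1\cdots m_b$ divides $G$. But $G$ has degree $b-k<b$ in $y$. Therefore $G=0$ and $\omega_k=0$.
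\end{proof}

\section{Stability of pull-backs}\label{S:stability}

In this section, we pass from the example to a general element of $V$ (Subsection \ref{SS:general}), deduce stability on $\PP^3$ (Subsection \ref{SS:three}), and then treat arbitrary dimension by taking linear sections (Subsection \ref{SS:higher}). From now on $b\ge3$. Words such as ``near'' refer to the Euclidean topology.

\subsection{Properties of a general form}\label{SS:general}
For $\omega_0\in V$, let $T_+(\omega_0)\subset W_1$ be the space of the forms $L_M\omega_0$. Define $T_-(\omega_0)\subset W_{-1}$ in the same way, using the shears $(x,y)\mapsto(x+My,y)$.

\begin{lemma}\label{L:general}
    There are $\C^*$-invariant subspaces $S_\pm\subset W_\pm$ and a form $\omega_0\in V^\circ$ such that, for both signs,
    \begin{enumerate}
        \item\label{I:slice} $W_\pm=S_\pm+T_\pm(\omega_0)$;
        \item\label{I:onesided} $\omega_0+\xi$ is not integrable for any non-zero $\xi\in S_\pm$;
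        \item\label{I:factor} the linear map $G\mapsto G\,d\omega_0-dG\wedge\omega_0$ is injective on polynomials of bidegree $(a,b)$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    Let $S_+$ be a $\C^*$-invariant complement of $T_+(\alpha)$ in $W_+$. Conditions (\ref{I:slice}) and (\ref{I:factor}) are rank conditions, hence Zariski open in $\omega_0\in V$. So is (\ref{I:onesided}). Indeed, $s\star(\omega_0+\xi)=\omega_0+s\star\xi$, so the integrability of $\omega_0+\xi$ defines a closed subset of the product of $V$ with the weighted projective space $(S_+\setminus\{0\})/\C^*$, and its projection to $V$ is closed.

    For the sign $+$, the three conditions hold at $\alpha$. The first holds by construction, and the third by Lemma \ref{L:example}. For the second, suppose that $\alpha+\xi$ is integrable with $\xi\in S_+$. Proposition \ref{P:rigid} gives $\alpha+\xi=\tau_M^*\alpha$. By (\ref{E:shear}), the component of $\xi$ in $W_1$ is $L_M\alpha$, which thus lies in $S_+\cap T_+(\alpha)=0$. Then (\ref{E:shear}) gives $\xi=0$.

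    Proposition \ref{P:rigid} holds for all $a,b\ge2$. We may therefore exchange $(x,a)$ with $(y,b)$, and obtain $S_-$ for which (\ref{I:slice}) and (\ref{I:onesided}) hold on a non-empty Zariski open subset of $V$. Since $V$ is irreducible, these open sets and $V^\circ$ have a common point.
\end{proof}

\subsection{Dimension three}\label{SS:three}
Fix $S_\pm$ and $\omega_0$ as in Lemma \ref{L:general}.

\begin{prop}\label{P:three}
    Every integrable form in $W$ sufficiently near $\omega_0$ belongs to $V^\circ$ after a linear change of coordinates.
\end{prop}
\begin{proof}
    Let $S=S_-\oplus W_0\oplus S_+$. By Item (\ref{I:slice}), the map $\GL_4\times S\to W$, $(\varphi,\omega)\mapsto\varphi^*\omega$, is a submersion at $(\mathrm{id},\omega_0)$. It is thus enough to show that every integrable $\omega\in S$ near $\omega_0$ lies in $V$.

    We first show that it lies in $W_0$. Otherwise there is a sequence of integrable forms
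    \[
        \eta_i+\beta_i+\xi_i\in S_-\oplus W_0\oplus S_+
    \]
    converging to $\omega_0$, with $\xi_i\ne0$ for all $i$ or $\eta_i\neq0$ for all $i$. The two cases are symmetric, so assume the first. Take a Hermitian norm on $W$ for which the $W_k$ are orthogonal. For large $i$ there is a real number $s_i>1$ with $\|s_i\star\xi_i\|=1$. On the other hand, $\|s_i\star\eta_i\|\le\|\eta_i\|\to0$ and $s_i\star\beta_i=\beta_i\to\omega_0$. A subsequence of the integrable forms $s_i\star(\eta_i+\beta_i+\xi_i)$ therefore converges to $\omega_0+\xi$, with $\xi\in S_+$ of norm one. The limit is integrable, contradicting Item (\ref{I:onesided}).

    Now let $\omega\in W_0$ be integrable, and put $G=i_{R_y}\omega$, a polynomial of bidegree $(a,b)$. Contracting $\omega\wedge d\omega=0$ with $R_y$ and using (\ref{E:Euler}), we get $G\,d\omega=dG\wedge\omega$. The injectivity in Item (\ref{I:factor}) persists for $\omega$ near $\omega_0$. Hence $G=0$, that is, $\omega\in V$.
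\end{proof}

\subsection{Arbitrary dimension}\label{SS:higher}
Let $n\ge3$. Write the coordinates of $\C^{n+1}$ as $(x,y,z)$ with $z\in\C^{n-3}$, and regard $\omega_0$ as a form on $\C^{n+1}$.

\begin{prop}\label{P:higher}
    Every foliation in $\Fol{a+b-2}{n}$ sufficiently near $[\omega_0]$ is defined, in suitable linear coordinates, by an element of $V^\circ$.
\end{prop}
\begin{proof}
    For $n=3$ this is Proposition \ref{P:three}. Let $n\ge4$, and let $\omega$ be a form near $\omega_0$ defining the foliation. Proposition \ref{P:three} applies to the restriction $\omega|_\Lambda$ for every linear subspace $\Lambda\simeq\PP^3$ near $\{z=0\}$. In particular, the zero set of $\omega|_\Lambda$ is a finite union of lines, among them the two base lines.

    Let $Y_1,\dots,Y_r\subset\PP^n$ be the codimension two components of the zero set of $\omega$. The pairs $(p,\Lambda)$ such that $\omega(p)\ne0$ and $\Lambda$ is tangent to the foliation at $p$ form a variety of dimension $n+3(n-4)=4(n-3)$, which is the dimension of the Grassmannian. So a general $\Lambda$ has finitely many tangencies. By Bertini's theorem, the curves $Y_i\cap\Lambda$ are irreducible and reduced for general $\Lambda$. They are then the one-dimensional components of the zero set of $\omega|_\Lambda$. Hence they are lines, and each $Y_i$ is a linear subspace.

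    There are finitely many pairs of indices. After renumbering, the base lines of $\omega|_\Lambda$ are thus $Y_1\cap\Lambda$ and $Y_2\cap\Lambda$, in this order, for a Zariski dense set of subspaces $\Lambda$. The two lines are disjoint, so we can choose new coordinates $(x,y,z)$ with $Y_1=\{x=0\}$ and $Y_2=\{y=0\}$. Each $\Lambda$ in our dense set is a graph $\{z=M'x+M''y\}$. As $V$ is invariant under $\GL_2\times\GL_2$, the restriction of $\omega$ to this graph, written in the coordinates $(x,y)$, lies in $V$. By density, this holds for all matrices $M',M''$.

    In particular these restrictions have degree $a$ in $x$. So the identity
    \[
        \omega(2x,\,y,\,2z'+z'')=2^a\,\omega(x,\,y,\,z'+z'')
    \]
    between $1$-forms in the variables $(x,y,z',z'')$ holds on every linear subspace $\{z'=M'x,\ z''=M''y\}$. Since $x$ and $y$ have two coordinates each, a general point and a general tangent vector at it lie in one such subspace. The identity therefore holds everywhere. Taking $z''=-2z'$, we see that $\omega$ involves neither $z$ nor $dz$. Thus $\omega\in V$, and $\omega\in V^\circ$ because it has no codimension one zeros.
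\end{proof}

\subsection{Irreducible components}
We can now recover \cite[Theorem 11.9]{MP}.

\begin{thm}[Mendson--Pereira]\label{T:main}
    Let $n\ge3$, $a\ge2$ and $b\ge3$. Then $\Fol{a+b-2}{n}$ has an irreducible component whose general point is a foliation $\pi^*\G$, where $\G$ is a foliation on $\PP^1\times\PP^1$ with $N_\G=\mathcal O(a,b)$ and
    \[
        \pi=\big((\ell_1:\ell_2),(\ell_3:\ell_4)\big):\PP^n\dashrightarrow\PP^1\times\PP^1
    \]
    is given by linearly independent linear forms $\ell_1,\dots,\ell_4$.
\end{thm}
\begin{proof}
    By Subsection \ref{SS:pullbacks}, the set $\Sigma$ of these foliations is the image of a morphism $\GL_{n+1}\times V^\circ\to\Fol{a+b-2}{n}$. It is therefore irreducible and constructible. Let $\Sigma'$ be an irreducible component containing it. By Proposition \ref{P:higher}, $\Sigma$ contains a Euclidean neighborhood of $[\omega_0]$ in $\Sigma'$, so it is Zariski dense in $\Sigma'$. Being constructible, it contains a dense Zariski open subset of $\Sigma'$.
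\end{proof}

\begin{remark}
    The hypothesis $b\ge3$ is needed only for Item (\ref{I:factor}) of Lemma \ref{L:general}. The possible non-reducedness of the component causes no trouble because the rescaling in Proposition \ref{P:three} produces an actual integrable form $\omega_0+\xi$, and not merely a first order deformation.
\end{remark}

\end{document}
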